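\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\frk}{frk}
\def\mm{\mathfrak m}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\cU{\mathcal U}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\e{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

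\title{$F$-signatures of Classical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ring defined by the $2$-minors of a generic matrix is toric, and its $F$-signature does not depend on the characteristic. We treat minors of any fixed size. We show that the $F$-signature equals an integral of Selberg type, up to an error that is exponentially small in the size of the matrix, uniformly in the characteristic. As a consequence, for larger minors it does depend on the characteristic: for $n\times n$ matrices it decays exponentially in $n$ when the characteristic is fixed, and polynomially when the characteristic is large. The same holds for symmetric minors, pfaffians and Grassmannians. For $3$-minors we compute the limit $F$-signature exactly. For the $3\times3$ determinant it is $241/480$.
\end{abstract}

\maketitle

\section{Introduction}

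The $F$-signature measures a singularity by counting its Frobenius splittings. Let $R$ be a $d$-dimensional graded domain over an algebraically closed field $K$ of characteristic $p>0$, and write $q=p^e$. If $a_e(R)$ is the largest rank of a free summand of $F^e_*R$, the {\it $F$-signature} of $R$ is
\[s(R)=\lim_{e\to\infty}\frac{a_e(R)}{q^d}\,.\]
It originates in \cite{SV,HL}, and the limit exists by \cite{Tu}. It equals $1$ exactly when $R$ is regular \cite{HL}, and it is positive exactly when $R$ is strongly $F$-regular \cite{AL}.

Its value is known for few rings. A basic open case is that of the determinantal rings $K[X]/I_{r+1}(X)$, where $X$ is a generic $m\times n$ matrix. For $r=1$ the ring is toric, and the answer is independent of $p$ \cite{WY,Si}. For $r\gs2$ it is a ring of invariants of $\GL_r$, which is not linearly reductive, and the toric method breaks down. The problem is taken up by Huang, Meng, Pande and Tarasova in \cite{HMPT}. The closest complete results concern $\SL_2$: Raedschelders, \v Spenko and Van den Bergh \cite{RSV1,RSV2} decomposed the Frobenius pushforwards for the Grassmannians of $2$-planes, and Lyle \cite{Ly} computed the $F$-signatures of these Grassmannians. To our knowledge, for $r\gs2$ neither the order of magnitude of $s(K[X]/I_{r+1}(X))$ nor its dependence on $p$ has been determined.

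We prove the following.
\begin{itemize}
\item[(i)] Theorem~\ref{main}: For $p\gs r$, the $F$-signature of $K[X]/I_{r+1}(X)$ differs from the integral \eqref{intro} below by at most $C\theta^{m+n}$, where $C$ and $\theta<1$ depend only on $r$. There are analogous formulas for symmetric minors, pfaffians and Grassmannians.
\item[(ii)] Corollaries~\ref{dependence} and~\ref{square}: For every $r\gs2$ and all large $n$, the $F$-signature for the $n\times n$ matrix depends on the characteristic. As $n\to\infty$, it is asymptotic to a constant times $n^{-r^2/2}$ if $p\gs2n$, and to a constant times $n^{-1/2}\kappa_p^{2n}$, with an explicit $\kappa_p<1$, if $p$ is a fixed large prime.
\item[(iii)] Theorem~\ref{three}: An exact formula for $\lim_{p\to\infty}s(K[X]/I_3(X))$, for all $m,n\gs3$.
\end{itemize}
We do not obtain the exact value of the $F$-signature in a fixed characteristic, and that problem remains open.

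\vspace{2mm}

The strategy comes from the paper \cite{JMV} of Jeffries, Monta\~no and Varbaro on the $j$- and $\epsilon$-multiplicities of determinantal ideals. They sort the standard monomials that contribute to a length by their shape, count each shape by a polynomial, and pass to the limit. The result is the integral of a squared Vandermonde determinant against a weight. We carry this over to $F^e_*R$, where the shapes become the Weyl factors of tilting modules and the count is made on their characters. Put $E(t)=(e^{it}-1)/(it)$. The integral that we reach is
\begin{equation}\label{intro}\tag{\dag}
\sigma_p=\frac{1}{2\pi\, r!\,p^{r-1}}\sum_{k\in\ZZ^{r-1}}\int_{\RR}\ \prod_{j<j'}(\xi_j-\xi_{j'})^2\prod_{j=1}^rE(\xi_j)^mE(-\xi_j)^n\dd u\,,
\end{equation}
where $\xi_j=u+2\pi k_j/p$ and $k_r=0$. The characteristic enters only by forcing the differences $\xi_j-\xi_{j'}$ onto a lattice.

The obstacle is that $F^e_*R$, unlike a power of a determinantal ideal, is not a direct sum of pieces indexed by shapes. We show that it is one, apart from a summand of exponentially small relative rank. Section~\ref{sec:prelim} sets up notation and proves two estimates. In Section~\ref{sec:tilting} we split modules of covariants off the Frobenius pushforward. Tilting summands and fusion rules were used for this purpose for $\SL_2$ in \cite{RSV1,RSV2}, and the use of the Steinberg module to split invariant rings is due to Hashimoto \cite{Ha}. In Section~\ref{sec:count} we show that the summands so obtained carry almost all of the rank. Results (i) and (ii) are proved in Section~\ref{sec:main}, and (iii) in Section~\ref{sec:three}. In Section~\ref{sec:integral} we compare \eqref{intro} with the integrals of \cite{JMV} and list some values.

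\section{Preliminaries}\label{sec:prelim}

Let $G$ be a classical group with natural representation $V$. We put $S=\Sym(W)$ and $R=S^G$, where $W$ is as in one of the following four cases. The descriptions of $R$ are those of \cite{DP}.
\begin{itemize}
\item[(G)] $G=\GL_r$ with $r\gs2$, $W=V^{m}\oplus(V^*)^{n}$ and $N=m+n$. Then $R=K[X]/I_{r+1}(X)$.
\item[(P)] $G=\SL_r$ with $r\gs2$, and $W=V^N$. Then $R$ is the Pl\"ucker ring of the Grassmannian of $r$-planes in $K^N$.
\item[(A)] $G=\Sp_{2r}$ and $W=V^N$. Then $R$ is defined by the $(2r+2)$-pfaffians of a generic alternating $N\times N$ matrix.
\item[(S)] $G=\SO_r$ with $r\gs3$, and $W=V^N$. Then $R$ is a double cover of $K[Y]/I_{r+1}(Y)$, where $Y$ is a generic symmetric $N\times N$ matrix.
\end{itemize}
We assume that $p$ is at least the Coxeter number $h$ of $G$ (so $p\gs r$ in case (G)), and that $p$ is odd in cases (A) and (S). Unless we say otherwise, the letters $C,c,\theta$ denote positive constants that depend only on the case and on $r$. We use the following notation:
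\begin{itemize}
\item[(i)] $\Phi$ is the root system, $\cW$ the Weyl group and $l$ the rank of $G$, and $d=\dim R=\dim W-\dim G$;
\item[(ii)] $x_1,\dots,x_l$ are weights of $V$ that form a basis of the character lattice. Formal characters are regarded as functions on $\TT=(S^1)^l$, and $D=\prod_{\alpha\in\Phi}(1-e^\alpha)$;
\item[(iii)] $[T:K]$ is the number of trivial direct summands of a $G$-module $T$, and $M(T)=(T\otimes S)^G$;
\item[(iv)] $\frk M$ is the largest rank of a free summand of $M$.
\end{itemize}
Modules and direct sum decompositions are graded, and we suppress shifts.

Put $N_0=|\Phi|+\dim V+4$. We assume $m,n\gs N_0$ in case (G), and $N\gs N_0$ otherwise. We write $W=W_1\oplus W_2$, where $W_2$ is the representation with $m=n=N_0$, respectively $N=N_0$. Lemma~\ref{covariants} and Proposition~\ref{rate} only need $m,n$, respectively $N$, to exceed $\dim V$.

Let $\cU\subseteq\Spec S$ be the open set where the vectors span (in case (G), where the vectors span and the covectors span). Its complement has codimension at least two, and it is the preimage of an open subset of $\Spec R$, over which it is a principal $G$-bundle.

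\begin{lemma}\label{covariants}
For every $G$-module $T$ of finite dimension, $M(T)$ has rank $\dim T$, and $\frk M(T)=[T:K]$.
\end{lemma}
\begin{proof}
The pullback of $M(T)$ to $\cU$ is $T\otimes\mathcal O_\cU$, which gives the rank. It also shows that a map $M(T)\to R$ induces an equivariant map $T\otimes\mathcal O_\cU\to\mathcal O_\cU$, and this extends to $\Spec S$. So $\Hom_R(M(T),R)=M(T^*)$. The free rank is the rank of the pairing $M(T)\times M(T^*)\to R\to K$. Evaluating at the origin, we see that it is the rank of $T^G\times(T^*)^G\to K$, which is $[T:K]$.
\end{proof}

The $G$-module $S$ has a good filtration (see Section~\ref{sec:tilting}), so $R$ is strongly $F$-regular by \cite{Ha}. In particular, $R$ is Cohen--Macaulay with negative $a$-invariant. In case (S) the double cover is \'etale in codimension one, so the transformation rule of \cite{CST} gives
\begin{equation}\label{half}
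s\big(K[Y]/I_{r+1}(Y)\big)=s(R)/2\,.
\end{equation}

The next result is the convergence argument of Polstra and Tucker \cite{PT}, with its constant made explicit.

\begin{prop}\label{rate}
For all $e$ we have $|s(R)-a_e(R)/q^d|\ls C^N/q$.
\end{prop}
\begin{proof}
The ring $R$, or its subring $K[Y]/I_{r+1}(Y)$ in case (S), is generated by forms of $S$ of a single degree $k\ls\max\{2,r\}$. Hence it has multiplicity at most $k^d$. Let $R_0$ be the polynomial ring on $d$ general linear combinations of these forms, with its standard grading. Then $R$ is generically separable over $R_0$ and free of rank $b\ls2k^d$, with a basis in degrees less than $d$. The discriminant $\delta\in R_0$ of this basis has degree at most $2bd$. By \cite[Lemma~6.5]{HH},
\[\delta R^{1/p}\subseteq R_0^{1/p}\otimes_{R_0}R\subseteq R^{1/p}\,.\]
So there are maps $R^{\oplus p^d}\to F_*R$ and $F_*R\to R^{\oplus p^d}$ whose cokernels are killed by $\delta$ and have at most $bp^d$ generators.

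If $M'\to M\to M''\to0$ is exact, then $\frk M$ is at most $\frk M'$ plus the number of generators of $M''$. Apply this to the images of our two maps under $F^e_*$. Denoting by $\mm_0$ the irrelevant ideal of $R_0$, we get
\[|a_{e+1}-p^da_e|\ls bp^d\cdot\dim_KR/(\delta,\mm_0^{[q]})R\ls bp^d\cdot b\cdot2bd\,q^{d-1}\,.\]
Dividing by $(pq)^d$ and summing over $e$ gives the bound $4b^3d/q$. Finally, $d\ls CN$.
\end{proof}

The following lemma plays the role of the Integration Lemma of \cite{JMV}. For an integer $q\gs2$ and a Laurent polynomial $f=\sum c_\mu e^\mu$, put
\[\Pi_qf=\sum c_{q\mu}e^\mu,\qquad\text{so that}\qquad(\Pi_qf)(y)=q^{-l}\sum_{x^q=y}f(x)\,.\]
With $\mu$ running through the weights of $W$, counted with multiplicity, put
\[\chi_q=\prod_\mu\big(1+e^\mu+\dots+e^{(q-1)\mu}\big),\qquad F(\xi)=\prod_{\alpha>0}\alpha(\xi)^2\prod_\mu E(\mu(\xi))\quad(\xi\in\RR^l)\,.\]
Let $\chi_q^{W_2}$ be the corresponding product for $W_2$, let $d_2=\dim W_2-\dim G$, and let $\Psi(\xi)=\prod_j(1+|\xi_j|)^{-2}$.

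\begin{lemma}[Summation Lemma]\label{summation}
We have $|F|\ls C\Psi$. Moreover, for all $y\in\TT$:
\begin{itemize}
\item[(a)] if $|f|\ls|D\chi_q^{W_2}|$ on $\TT$, then $|\Pi_qf(y)|\ls Cq^{d_2}$;
\item[(b)] $\big|q^{-d}\,\Pi_q(D\chi_q)(y)-\sum_{e^{i\xi}=y}F(\xi)\big|\ls CN/q$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $x_j=e^{i\xi_j/q}$ with $-\pi q<\xi_j\ls\pi q$, and put $E_q(t)=q^{-1}\sum_{j=0}^{q-1}e^{ijt/q}$. Then $q^{-d}\Pi_q(D\chi_q)(y)$ is the sum, over those $\xi$ in this box with $e^{i\xi}=y$, of
\[F_q(\xi)=\prod_{\alpha\in\Phi}q\big(1-e^{i\alpha(\xi)/q}\big)\prod_\mu E_q(\mu(\xi))\,.\]
Both $|E(t)|$ and $|E_q(t)|$ are at most $1$, and they are at most $\pi/|t|$ (the latter for $|t|\ls\pi q$). Furthermore,
\[|E_q(t)-E(t)|\ls|t|/q,\qquad|q(1-e^{it/q})|\ls|t|,\qquad|q(1-e^{it/q})+it|\ls t^2/q\,.\]
Each $\xi_j$ occurs at least $N_0\gs|\Phi|+4$ times among the $\mu(\xi)$. Hence $|F|\ls C\Psi$ everywhere, and $|F_q|\ls C\Psi$ on the box. Changing one factor at a time, we also get $|F_q-F|\ls CN\Psi/q$ on the box. The sum of $\Psi$ over a coset of $2\pi\ZZ^l$ is at most $C$, and the part outside the box is at most $C/q$. This proves (b). The bound on $|F_q|$, applied to $W_2$, proves (a).
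\end{proof}

\section{Tilting summands of the Frobenius pushforward}\label{sec:tilting}

We recall some facts from \cite[II.3, II.4, II.10, II.E]{Ja}. A module is called {\it good} if it has a filtration by induced modules $\nabla(\lambda)$, and {\it tilting} if it and its dual are good. The indecomposable tilting module of highest weight $\lambda$ is denoted by $T(\lambda)$.

Good modules are closed under tensor products, direct summands, extensions and cokernels of injections. A module $M$ is good if and only if $H^1(G,M\otimes\nabla(\lambda))=0$ for all $\lambda$. A good module has no higher cohomology, and $|\cW|\dim M^G$ is then the constant term of $D\ch M$. The symmetric and exterior powers of $V$ and $V^*$ are good (see \cite{Br} for $\Sp$ and $\SO$).

Let $G_1$ be the Frobenius kernel, and let $\St=\nabla((p-1)\rho)$ be the Steinberg module. It is tilting and $G_1$-projective. Since $\St\otimes\nabla(\lambda)^{(1)}\cong\nabla((p-1)\rho+p\lambda)$, the module $\St\otimes M^{(1)}$ is good whenever $M$ is.

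Put $Z_p=\{x\in\TT:e^{\alpha}(x)^p=1\text{ for all }\alpha\in\Phi\}$. Integrals over $Z_p$ and $\TT$ are taken with respect to Haar probability measures. For every tilting module $T$,
\begin{equation}\label{verlinde}
[T:K]=\frac1{|\cW|}\int_{Z_p}D\ch T\,.
\end{equation}
Indeed, by \cite{GM,AP}, for $p\gs h$ the left side is $\sum_w(-1)^{\ell(w)}(T:\nabla(w\cdot0))$, where $w$ runs through the elements of $\cW\ltimes p\ZZ\Phi$ with $w\cdot0$ dominant. By Weyl's character formula, this is the sum of the coefficients of the $e^{p\nu}$, $\nu\in\ZZ\Phi$, in $\ch T\prod_{\alpha>0}(1-e^{-\alpha})$. Averaging over $\cW$ gives \eqref{verlinde}.

Let $\cP$ be the class of direct summands of the modules $\St\otimes T$ with $T$ tilting. Its members are tilting and $G_1$-projective. It is closed under duals, and it contains $T(\lambda)$ whenever $\lambda-(p-1)\rho$ is dominant. Let $\mm$ be the irrelevant ideal of $S$, and write $A(W)=S/\mm^{[p]}$. We define $A(U)$ in the same way for any sum $U$ of copies of $V$ and $V^*$. Thus $\ch A(W)=\chi_p$ and $A(U\oplus U')=A(U)\otimes A(U')$.

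\begin{lemma}\label{ideal}
If $P\in\cP$, then $P\otimes\mm^{[p]}$ is good and $P\otimes A(U)\in\cP$.
\end{lemma}
\begin{proof}
The Koszul complex gives finite left resolutions of $\mm^{[p]}$ and of $A(W)$ by the modules $S\otimes(\bigwedge^jW)^{(1)}$, and likewise for $U$. These terms become good after tensoring with $P$. So $P\otimes\mm^{[p]}$ and $P\otimes A(U)$ are good. Since $A(U)$ is self-dual up to a character, $P\otimes A(U)$ is tilting. Lastly, $\St$ is a summand of $\St\otimes\St^*\otimes\St$. Hence $P\otimes A(U)$ is a summand of $\St\otimes\St^*\otimes P'\otimes A(U)$ for some $P'\in\cP$, and it lies in $\cP$.
\end{proof}

For $P\in\cP$, define the $G$-module $P^\flat$ by $P^{G_1}=(P^\flat)^{(1)}$.

\begin{prop}\label{lifting}
Let $P\in\cP$.
\begin{itemize}
\item[(a)] The module $P^\flat$ is tilting, and $D\ch P^\flat=\Pi_p(D\ch P)$.
\item[(b)] If $T$ is tilting and $P$ is a summand of $T\otimes A(W)$, then $M(P^\flat)$ is a summand of $F_*M(T)$. If $P=T\otimes A(W)$, then $M(P^\flat)\cong F_*M(T)$.
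\end{itemize}
\end{prop}
\begin{proof}
(a) Since $P$ is $G_1$-injective,
\[H^j(G,P^\flat\otimes\nabla(\lambda))=H^j(G,P\otimes\nabla(\lambda)^{(1)})\,,\]
and this vanishes for $j>0$. So $P^\flat$ is good. The integral of $G_1$ is $G$-invariant and identifies the coinvariants $P_{G_1}$ with $P^{G_1}$. Hence $(P^\flat)^*\cong(P^*)^\flat$ is good too. The case $j=0$ says that the $\cW$-invariant functions $D\ch P^\flat$ and $\Pi_p(D\ch P)$ have the same pairing with every $\ch\nabla(\lambda)$. So they are equal.

(b) The module $T\otimes S$ is free over $S^p$, with fiber $T\otimes A(W)$ at the origin. By Lemma~\ref{ideal}, $H^1(G,P^*\otimes T\otimes\mm^{[p]})=0$. Therefore the inclusion of $P$ in the fiber lifts to an equivariant map $P\otimes S^p\to T\otimes S$.

The $S^p$-dual of $T\otimes S$ is $T^*\otimes S$, twisted by a character. The same argument applied to $P^*$ therefore lifts the projection onto $P$ to a map $T\otimes S\to P\otimes S^p$. By the graded Nakayama lemma, the composite is an automorphism of $P\otimes S^p$. So $P\otimes S^p$ is an equivariant summand of $T\otimes S$, and it is everything if $P$ is the whole fiber. Now take invariants, and note that Frobenius identifies $(P\otimes S^p)^G=(P^{G_1}\otimes S^p)^G$ with $M(P^\flat)$.
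\end{proof}

\section{Counting projective summands}\label{sec:count}

\begin{prop}\label{proportion}
There are $k$ and $\delta>0$, independent of $p$, such that $A(V)^{\otimes k}$ has a summand in $\cP$ of dimension at least $\delta\dim A(V)^{\otimes k}$.
\end{prop}
\begin{proof}
By Lemma~\ref{ideal}, the statement for one $k$ implies it for all larger $k$. So it is enough to treat each prime separately, and then all large primes at once.

Let $j_0$ be $r-1$, $r-1$, $r$ or $\lfloor(r-1)/2\rfloor$ in the four cases. The module $V\otimes\bigwedge^2V\otimes\dots\otimes\bigwedge^{j_0}V$ has a regular highest weight $\gamma$. As $j_0<h\ls p$, it is a summand of $V^{\otimes j}$ with $j=1+\dots+j_0$. Since $V$ is a summand of $A(V)$, the module $T((p-1)\gamma)\in\cP$ is a summand of $A(V)^{\otimes j(p-1)}$. This settles any single prime.

For large $p$, put $U=V^j$, $v=\dim U$ and $b=|\Phi|/2$. We first produce many simple summands of $A(U)$. Over $\mathbb C$, the invariants of a maximal unipotent subgroup in $\Sym(U)$ have transcendence degree at least $v-b$. They include a form $f_1$ of weight $\gamma$, because $V^{\otimes j}\subseteq\Sym(U)$. Extend $f_1$ to algebraically independent homogeneous highest weight vectors $f_1,\dots,f_{v-b}$. The monomials in the $f_i$ with all exponents in $[L,2L)$ are $L^{v-b}$ linearly independent highest weight vectors of degree at most $c_1L$. Their weights $\lambda$ satisfy
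\begin{equation}\label{deep}
\langle\lambda,\alpha^\vee\rangle\gs L\quad\text{for all simple roots }\alpha\,.
\end{equation}
Take $L=\lfloor c_2p\rfloor$, with $c_2$ so small that, for large $p$, we have $c_1L<p$ and all dominant weights of $\Sym^{\ls c_1L}(U)$ lie in the lowest alcove. In characteristic $p$ this module is then a summand of $A(U)$. By the linkage principle it is semisimple, with the same multiplicities as over $\mathbb C$. So $A(U)$ has a summand $Y$ that is a direct sum of $L^{v-b}$ tilting modules $\nabla(\lambda)$ satisfying \eqref{deep}.

Next fix $t\gs2$, independent of $p$, with $(t-2)L\gs p$. Consider one of the $L^{t(v-b)}$ summands
\[T=\nabla(\lambda_1)\otimes\dots\otimes\nabla(\lambda_t)\]
of $Y^{\otimes t}$, and put $\lambda=\sum\lambda_i$. Call $\beta=\sum b_i\alpha_i$ {\it small} if $0\ls b_i\ls L$ for each simple root $\alpha_i$. For small $\beta$ we have $\langle\lambda-\beta,\alpha_i^\vee\rangle\gs(t-2)L\gs p$. Hence $T(\lambda-\beta)\in\cP$, and $\dim\nabla(\lambda-\beta)\gs p^b$ by Weyl's formula. If a summand $T(\mu)$ of $T$ has such a $\nabla(\lambda-\beta)$ as a factor, then $\lambda-\beta\ls\mu\ls\lambda$. So $\lambda-\mu$ is small and $T(\mu)\in\cP$. Thus $T$ has a summand in $\cP$ of dimension at least
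\[p^b\sum_{\beta\text{ small}}(T:\nabla(\lambda-\beta))\,.\]

By \eqref{deep}, the character of $\nabla(\lambda_i)$ agrees with that of the Verma module at the weights $\lambda_i-\beta$ with $\beta$ small. So $(T:\nabla(\lambda-\beta))$ is the coefficient of $e^{-\beta}$ in $\prod_{\alpha>0}(1-e^{-\alpha})^{1-t}$. The coefficients of a positive root in terms of the simple roots are at most $2$, so the sum above is at least $(L/2tb)^{(t-1)b}$. Altogether, $A(U)^{\otimes t}=A(V)^{\otimes jt}$ has a summand in $\cP$ of dimension at least
\[L^{t(v-b)}\,p^b\,(L/2tb)^{(t-1)b}\gs\delta p^{tv}\,.\qedhere\]
\end{proof}

\begin{cor}\label{small}
There is a decomposition $A(W_1)=P_1\oplus B$ with $P_1\in\cP$, such that $\e:=\dim B/\dim A(W_1)$ is at most $C\theta^N$, with $\theta<1$. For $G=\GL_2$ one can arrange that $\e\ls Cp\,2^{-N}$.
\end{cor}
\begin{proof}
Group the copies of $V$ in $W_1$, and those of $V^*$, into blocks of size $k$. Decompose each block by Proposition~\ref{proportion} or its dual, and expand the tensor product. By Lemma~\ref{ideal}, every term that has a factor in $\cP$ lies in $\cP$. So $\e\ls(1-\delta)^{N/k-C}$.

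Let $G=\GL_2$. On restriction to $\SL_2$, the graded pieces of $A(V)$ are the tilting modules $\nabla(a)$ with $a\ls p-1$. So $A(W_1)$ is tilting, and its indecomposable summands outside $\cP$ restrict to modules $\nabla(a)$ with $a\ls p-2$. Evaluate characters at $(e^{i\pi/p},e^{-i\pi/p})$. The value is $0$ on $\cP$, it is at least $1$ on each such $\nabla(a)$, and it is $\sin^{-2}(\pi/2p)\ls p^2/2$ on $A(V)$. Hence $\dim B\ls p\,(p^2/2)^{N-2N_0}$.
\end{proof}

\section{$F$-signatures of determinantal varieties}\label{sec:main}

Let $\Gamma_p=\{\xi\in\RR^l:p\,\alpha(\xi)\in2\pi\ZZ\text{ for all }\alpha\in\Phi\}$. Let $\nu_p$ be the Haar measure on $\Gamma_p$ that gives mass $1$ to a fundamental domain for $2\pi\ZZ^l$. Define
\[\sigma_p=\frac1{|\cW|}\int_{\Gamma_p}F\dd\nu_p\,.\]
In case (G) this is the integral \eqref{intro}.

\begin{thm}\label{main}
In each of the cases {\rm(G), (P), (A), (S)} there are constants $C$ and $\theta<1$, depending only on $r$, such that
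\[|s(R)-\sigma_p|\ls C\theta^N\,.\]
In case {\rm(S)}, the same estimate holds for $s(K[Y]/I_{r+1}(Y))-\sigma_p/2$.
\end{thm}
\begin{proof}
Let $P_1$, $B$ and $\e$ be as in Corollary~\ref{small}. Define tilting modules by
\[T_0=K,\qquad T_{k+1}=\big(T_k\otimes P_1\otimes A(W_2)\big)^\flat.\]
This makes sense by Lemma~\ref{ideal}. By Proposition~\ref{lifting}(b) and induction, $M(T_e)$ is a summand of $F^e_*R$.

We first compute its rank. Apply the last assertion of Proposition~\ref{lifting}(b) to the representation $W_2$ and the tilting module $T_k\otimes P_1$, and compare ranks by Lemma~\ref{covariants}. We get
\[\dim T_{k+1}=p^{d_2}\dim(T_k\otimes P_1)=(1-\e)\,p^d\dim T_k\,.\]
So a complement of $M(T_e)$ in $F^e_*R$ has rank $(1-(1-\e)^e)q^d\ls e\e q^d$. By Lemma~\ref{covariants},
\begin{equation}\label{step1}
0\ls a_e(R)-[T_e:K]\ls e\e q^d.
\end{equation}

Next we estimate the character of $T_e$. Put $f_k=D\ch T_k$ and $g=\ch(P_1\otimes A(W_2))$. By Proposition~\ref{lifting}(a), $f_{k+1}=\Pi_p(f_kg)$. For $0\ls k\ls e$ put $Q=p^{e-k}$ and $u_k=\Pi_Q(f_k\chi_Q)$, where $\chi_1=1$ and $\Pi_1$ is the identity. Thus $u_0=\Pi_q(D\chi_q)$ and $u_e=f_e$. Since $\chi_Q(x)=\chi_p(x)\chi_{Q/p}(x^p)$, for $k<e$ we have
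\[u_k-u_{k+1}=\Pi_Q\big(f_k(x)\,(\chi_p-g)(x)\,\chi_{Q/p}(x^p)\big).\]
Here $\chi_p-g=\ch B\cdot\chi_p^{W_2}$ and $|f_k|\ls p^{kd}|D|$. So the function in parentheses is bounded by $p^{kd}\,\e\,Q^{\dim W_1}\,|D\chi_Q^{W_2}|$. Lemma~\ref{summation}(a) gives $|u_k-u_{k+1}|\ls C\e q^d$. Summing over $k$ and using Lemma~\ref{summation}(b), we obtain
\[\Big|q^{-d}f_e(y)-\sum_{e^{i\xi}=y}F(\xi)\Big|\ls Ce\e+CN/q\qquad(y\in\TT)\,.\]
Integrating over $Z_p$ and applying \eqref{verlinde} yields
\begin{equation}\label{step2}
\big|q^{-d}[T_e:K]-\sigma_p\big|\ls Ce\e+CN/q\,.
\end{equation}

By \eqref{step1}, \eqref{step2} and Proposition~\ref{rate}, for every $e\gs1$ we have
\[|s(R)-\sigma_p|\ls Ce\e+C^N2^{-e}.\]
Taking for $e$ a large fixed multiple of $N$, we get
\begin{equation}\label{step3}
|s(R)-\sigma_p|\ls CN\e+4^{-N}.
\end{equation}
The theorem follows from Corollary~\ref{small}, after increasing $\theta$, and from \eqref{half}.
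\end{proof}

\begin{cor}\label{dependence}
In case {\rm(G)} assume $m=n$. In all four cases, as $N\to\infty$:
\begin{itemize}
\item[(i)] if $p$ is fixed, then $s(R)$ tends to $0$ exponentially fast;
\item[(ii)] uniformly for $p\gs N$, we have $s(R)\sim cN^{-\dim G/2}$ with $c>0$.
\end{itemize}
In particular, for all large $N$ the $F$-signature of $R$ depends on the characteristic.
\end{cor}
\begin{proof}
Note that $|E(t)|=|\sin(t/2)/(t/2)|$. By Lemma~\ref{summation} applied to $W_2$,
\begin{equation}\label{dominate}
|F(\xi)|\ls C\,\Psi(\xi)\prod_j|E(\xi_j)|^{N-2N_0}.
\end{equation}

(i) If $\xi\in\Gamma_p$ and $F(\xi)\ne0$, then $|\alpha(\xi)|\gs2\pi/p$ for every root $\alpha$. So some $|\xi_j|$ is at least $c/p$, and $|E(\xi_j)|$ is bounded away from $1$. Now apply \eqref{dominate} and Theorem~\ref{main}.

(ii) Let $p\gs N>2|\Phi|$. The exponents of the $x_j$ in $D\chi_q$ have absolute value at most $N(q-1)+2|\Phi|<pq$. So the integral of $\Pi_q(D\chi_q)$ over $Z_p$ is its constant term, which is its integral over $\TT$. Letting $q\to\infty$ in Lemma~\ref{summation}(b), we find
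\begin{equation}\label{largep}
\sigma_p=\frac1{|\cW|(2\pi)^l}\int_{\RR^l}F(\xi)\dd\xi\,.
\end{equation}
The weights of $W$ add up to zero, so
\[\prod_\mu E(\mu(\xi))=\prod_\mu\frac{\sin(\mu(\xi)/2)}{\mu(\xi)/2}\,.\]
The absolute value of this product has its only maximum at $\xi=0$, where it is approximated by $\exp(-\sum_\mu\mu(\xi)^2/24)$. The remaining factor of $F$ is a nonnegative form of degree $|\Phi|$. Laplace's method gives $\sigma_p\sim cN^{-(|\Phi|+l)/2}$, and the error in Theorem~\ref{main} is of smaller order.
\end{proof}

For square generic matrices we can make both regimes precise. Put
\[\kappa_p=\prod_{j=1}^r\frac{\sin t_j}{t_j},\qquad t_j=\frac{\pi(2j-r-1)}{2p}\,,\]
where a factor with $t_j=0$ is $1$. For $r\gs2$, the number $\kappa_p$ increases strictly to $1$ as $p$ grows.

\begin{cor}\label{square}
Let $R=K[X]/I_{r+1}(X)$, where $X$ is a generic $n\times n$ matrix and $r\gs2$, and let $n\to\infty$.
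\begin{itemize}
\item[(i)] Uniformly for $p\gs2n$,
\[s(R)\sim\frac{1!\,2!\cdots(r-1)!}{(2\pi)^{r/2}}\Big(\frac6n\Big)^{r^2/2}.\]
\item[(ii)] There is $p_0(r)$ such that, for each fixed $p\gs p_0(r)$,
\[s(R)\sim c_{p,r}\,n^{-1/2}\kappa_p^{2n}\qquad\text{with }c_{p,r}>0\,.\]
For $r=2$ this holds in every characteristic.
\end{itemize}
\end{cor}
\begin{proof}
(i) In the previous proof the Gaussian is $\exp(-n\sum\xi_j^2/12)$. The constant comes from Mehta's integral
\[\int_{\RR^r}\prod_{j<j'}(z_j-z_{j'})^2\,e^{-|z|^2/2}\dd z=(2\pi)^{r/2}\,1!\,2!\cdots r!\,.\]

(ii) We maximize $\prod_j|E(\xi_j)|$ over the $\xi\in\Gamma_p$ with distinct coordinates, since $F$ vanishes on the other components of $\Gamma_p$. We have $|E(t)|>|E(t')|$ whenever $|t|\ls\pi$ and $|t|<|t'|$. So within a coset $u+(2\pi/p)\ZZ$ the best choice consists of $r$ points nearest to $0$. These are consecutive, and they lie in $[-\pi,\pi]$ because $p\gs r$.

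On $[-\pi,\pi]$ the function $\log|E|$ is even and has negative second derivative. Hence the maximum is attained exactly at the permutations of $(2t_1,\dots,2t_r)$. It is nondegenerate in the variable $u$, and its value is $\kappa_p$. Since $F\gs0$, Laplace's method and \eqref{dominate} give $\sigma_p\sim c_{p,r}n^{-1/2}\kappa_p^{2n}$.

The error in Theorem~\ref{main} is of smaller order as soon as $\kappa_p>\theta$, and this holds for large $p$. For $r=2$, Corollary~\ref{small} and \eqref{step3} bound the error by $CpN2^{-N}$, while $\kappa_p\gs\kappa_2=8/\pi^2>1/2$.
\end{proof}

\begin{remark}
By Corollary~\ref{dependence}, a lower bound for $s(R)$ that is valid in all characteristics must be exponentially small in $N$. This applies, for instance, to bounds obtained from a toric degeneration defined over $\ZZ$. Such bounds cannot give the right order of magnitude for large $p$.
\end{remark}

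\section{Minors of size three}\label{sec:three}

For $r=2$ the error term can be evaluated as $p\to\infty$. In this section $G=\GL_2$ and $R=K[X]/I_3(X)$, and we only assume $m,n\gs3$. Put
\[M_k=\frac1{2\pi}\int_\RR t^kE(t)^mE(-t)^n\dd t,\qquad\zeta_k(u)=\sum_{j\in\ZZ}(u+2\pi j)^{-k},\]
and write $y=e^{iu}$ and $w=(1-y)^m(1-y^{-1})^n$.

\begin{thm}\label{three}
For all $m,n\gs3$,
\[\lim_{p\to\infty}s(R)=M_0M_2-M_1^2-\frac{(-1)^N}{2\pi}\int_0^{2\pi}w\big(w-1-(-y)^{m-n}\big)\big(\zeta_{N-2}\zeta_N-\zeta_{N-1}^2\big)\dd u\,.\]
\end{thm}

We deduce this from an exact formula for $a_1(R)$. It is a multigraded counterpart of the count of free summands in \cite{RSV1}, and we prove it by a direct argument with norm maps.

Grade $S$ and $A=A(W)$ by $\ZZ^N$, using the degree in each copy of $V$ and $V^*$. Let $A^-$, respectively $A^+$, be the sum of the pieces $A_{\bf d}$ with all $d_i\ls p-1$, respectively all $d_i\gs p-1$. As a module over $H=\SL_2$, the piece $A_{\bf d}$ is $\bigotimes_i\nabla(\min\{d_i,2p-2-d_i\})$, so it is tilting.

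\begin{prop}\label{aone}
If $p\gs2N$, then
\[a_1(R)=\dim A^G-[A:K]+[A^-:K]+[A^+:K]\,.\]
\end{prop}
\begin{proof}
Call ${\bf d}$ {\it balanced} if $\sum_{i\ls m}d_i=\sum_{i>m}d_i$. Then $R$ is the sum of the $S_{\bf d}^H$ with ${\bf d}$ balanced. Put ${\bf d}^\dagger=(2p-2-d_i)_i$. We proceed in three steps.

\vspace{1mm}
{\it Step 1: a pairing.} Let $\tau:S\to S^p$ be the Frobenius trace. It is $H$-equivariant and generates $\Hom_{S^p}(S,S^p)$, and it induces perfect pairings $A_{\bf d}\times A_{{\bf d}^\dagger}\to K$. Let $\eta$ be the action of the integral of $H_1$, that is, the norm map. On any $H$-module it is equivariant, with image in the $H_1$-invariants. On a $H_1$-projective module $P$ it induces an isomorphism $P_{H_1}\cong P^{H_1}$.

The group $H_1$ acts freely on $\cU$. So on $\cU$ the map $\eta:S\to S^{H_1}$ is surjective with kernel $\operatorname{Lie}(H)S$, as one checks after trivializing the torsor. The complement of $\cU$ has codimension at least two. It follows that $\varphi\mapsto\varphi\eta$ is a bijection between the $H$-equivariant $S^p$-linear maps $S^{H_1}\to S^p$ and those $S\to S^p$. Hence the former are exactly the maps $\varphi_{f'}$, for $f'\in S^H$, defined by
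\[\varphi_{f'}(\eta g)=\tau(gf')\qquad(g\in S)\,.\]
The antipode sends the integral to itself up to sign, so $\tau(g\cdot\eta g')=\pm\tau(\eta g\cdot g')$. As $\eta S$ has full rank in $S^{H_1}$, we get $\varphi_{f'}(f)=\pm\varphi_f(f')$ for $f,f'\in S^H$.

Let $\varrho({\bf d})$ be the rank of the pairing
\[S^H_{\bf d}\times S^H_{{\bf d}^\dagger}\to K,\qquad(f,f')\mapsto\varphi_{f'}(f)\,.\]
Then $\varrho({\bf d})=\varrho({\bf d}^\dagger)$, and this is zero unless $0\ls d_i\ls2p-2$ for all $i$.

As in Lemma~\ref{covariants}, a homogeneous $R^p$-linear map $R\to R^p$ extends to a $G$-equivariant map $S^{G_1}\to S^p$. It extends further to $S^{H_1}$, because $G_1/H_1$ is diagonalizable. Conversely, an $H$-equivariant map $S^{H_1}\to S^p$ of balanced degree sends $R$ into $R^p$. Therefore
\begin{equation}\label{sumrho}
a_1(R)=\sum_{{\bf d}\text{ balanced}}\varrho({\bf d})\,.
\end{equation}

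\vspace{1mm}
{\it Step 2: the kernel of the pairing.} Suppose that $d_i\gs p-1$ for some $i$. The $H$-module $P=\bigotimes_iT(d_i)$ is $H_1$-projective, and there is a surjection $\pi:P\to S_{\bf d}=\bigotimes_i\nabla(d_i)$ with good kernel. Hence $S_{\bf d}^H=\pi(P^H)$. The module $\eta P=P^{H_1}\cong P_{H_1}$ is the Frobenius twist of a module with weights less than $2N\ls p$, so it is semisimple.

Let $f'\in S^H_{{\bf d}^\dagger}$. The functional $g\mapsto\tau(\pi(g)f')$ on $P$ is $H$-invariant, so it factors through $P_{H_1}$. By semisimplicity, it is zero if and only if it vanishes on $(P_{H_1})^H$. By the definition of $\varphi_{f'}$, this happens if and only if $\varphi_{f'}$ vanishes on $S_{\bf d}^H$. On the other hand, $P$ maps onto $A_{\bf d}$, so the functional is zero if and only if $f'$ maps to $0$ in $A_{{\bf d}^\dagger}$. Exchanging ${\bf d}$ and ${\bf d}^\dagger$, we have proved:
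\[\text{if some }d_i\ls p-1,\text{ then }\varrho({\bf d})\text{ is the dimension of the image of }S^H_{\bf d}\text{ in }A_{\bf d}\,.\]

\vspace{1mm}
{\it Step 3: the three kinds of degrees.} If all $d_i\ls p-1$, then $S_{\bf d}=A_{\bf d}$, so $\varrho({\bf d})=\dim A_{\bf d}^H$. If all $d_i\gs p-1$, the same formula holds, because $\varrho({\bf d})=\varrho({\bf d}^\dagger)$ and $A_{\bf d}\cong A_{{\bf d}^\dagger}$ as $H$-modules.

In the remaining case, some $d_i$ is less than $p-1$ and some $d_i$ is greater. With $P$ as in Step 2, the semisimple module $\eta P$ maps onto $\eta A_{\bf d}$. So the image of $S^H_{\bf d}=\pi((\eta P)^H)$ in $A_{\bf d}$ is $(\eta A_{\bf d})^H$. An indecomposable summand of $A_{\bf d}$ is either $H_1$-projective, in which case all its invariants are norms, or equal to $\nabla(a)$ with $a\ls p-2$, in which case $\eta$ kills it. Thus $\varrho({\bf d})$ is $\dim A_{\bf d}^H$ minus the number of trivial $H$-summands of $A_{\bf d}$.

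It remains to substitute these values in \eqref{sumrho}. The piece common to $A^-$ and $A^+$ is $H_1$-projective, so it has no trivial summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Proposition~\ref{rate}, it suffices to find the limit of $a_1(R)/p^d$, where $d=2N-4$. Write $x_j=e^{i\xi_j/p}$ with $|\xi_j|\ls\pi p$. As in Lemma~\ref{summation}, the terms of the sums below are dominated by a constant multiple of $(\xi_1-\xi_2)^2\prod_j(1+|\xi_j|)^{-N}$, with the constant depending on $m$ and $n$. Since $N\gs6$, we may pass to the limit termwise.

As $A$ is good, $\dim A^G=\frac12\int_\TT D\chi_p$. Hence $p^{-d}\dim A^G$ tends to
\[\frac1{2(2\pi)^2}\int_{\RR^2}F(\xi)\dd\xi=M_0M_2-M_1^2\,.\]

For the other three terms we use \eqref{verlinde}. On $Z_p$ we have $x_1^p=x_2^p=y$, and we may assume $x_1\ne x_2$. Put $\Delta(x)=(1-x_1)(1-x_2)$. At such a point, the part of $A(V)$ of degree $p-1$ has character $0$. The parts of smaller and of larger degree have characters
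\[\frac{1-y}{\Delta(x)}\qquad\text{and}\qquad\frac{-y(1-y)}{\Delta(x)}\,.\]
For $A(V^*)$ one replaces $x$ and $y$ by their inverses. Hence
\[\ch A-\ch A^--\ch A^+=\frac{w\big(w-1-(-y)^{m-n}\big)}{\Delta(x)^m\Delta(x^{-1})^n}\,.\]
In the required domination we use that $|1-y|\ls|\xi_j|$, and that at most one of the $|\xi_j|$ is less than $\pi$.

Now $p^2\Delta(x^{\pm1})\to-\xi_1\xi_2$ and $p^2D\to(\xi_1-\xi_2)^2$. The integral over $Z_p$ is $p^{-2}$ times the average over $u\in[0,2\pi]$ of the sum over the points $\xi_1,\xi_2\in u+2\pi\ZZ$ in our box. The theorem follows from the identity
\[\frac12\sum_{\xi_1,\xi_2\in u+2\pi\ZZ}\frac{(\xi_1-\xi_2)^2}{(\xi_1\xi_2)^N}=\zeta_{N-2}\zeta_N-\zeta_{N-1}^2\,.\qedhere\]
\end{proof}

\section{The Integral}\label{sec:integral}

We close by relating \eqref{intro} to the integrals of \cite{JMV}, and by evaluating Theorem~\ref{three} in small cases. Let $B_m$ be the density of a sum of $m$ independent uniform variables on $[0,1]$, so that its Fourier transform is $E(t)^m$. For $z\in\RR^r$ put
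\[\omega_m(z)=\det\big(B_m^{(j-1)}(z_i)\big)_{1\ls i,j\ls r}\,.\]

\begin{prop}
In case {\rm(G)}, if $p\gs N>2r(r-1)$, then
\[\sigma_p=\frac1{r!}\int_{\RR^r}\omega_m(z)\,\omega_n(z)\dd z\,.\]
On the cube $[0,1]^r$ the integrand equals
\[\frac{(z_1\cdots z_r)^{m+n-2r}\prod_{i<j}(z_i-z_j)^2}{(m-1)!\cdots(m-r)!\,(n-1)!\cdots(n-r)!}\,.\]
\end{prop}
\begin{proof}
Up to a power of $i$ that depends only on $r$, the Fourier transform of $\omega_m$ is $\prod_{j<j'}(\xi_j-\xi_{j'})\prod_jE(\xi_j)^m$. The first formula follows from \eqref{largep} and Plancherel's theorem. The second holds because $B_m(z)=z^{m-1}/(m-1)!$ on $[0,1]$.
\end{proof}

On the unit cube, $\omega_m$ is up to sign the leading form of the polynomial that counts standard tableaux in \cite{JMV}. Setting $r=m$ in the last expression gives their integrand. Outside the cube, $\omega_m$ records the correction to that count caused by the Frobenius power $\mm^{[q]}$.

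\begin{example}
Let $m=n=3$, so that $R$ is the hypersurface ring of the $3\times3$ determinant. Then $M_0=B_6(3)=11/20$, $M_1=0$ and $M_2=-B_6''(3)=1$. Put $t=\sin^2(u/2)$, so that $w=(4t)^3$. Differentiating $\zeta_2=1/(4t)$ repeatedly gives
\[(4t)^2\zeta_4=1-\tfrac23t,\qquad(4t)^5\zeta_5^2=(1-t)\big(1-\tfrac13t\big)^2,\qquad(4t)^3\zeta_6=1-t+\tfrac2{15}t^2.\]
Therefore $(4t)^5(\zeta_4\zeta_6-\zeta_5^2)=(t^2+t^3)/45$, and the integrand in Theorem~\ref{three} is
\[\frac{4(t^3+t^4)}{45}-\frac{1+t}{360}\,.\]
The mean of $t^k$ on $[0,2\pi]$ is $\binom{2k}k4^{-k}$. Hence
\[\lim_{p\to\infty}s(R)=\frac{11}{20}-\frac5{96}+\frac1{240}=\frac{241}{480}\,.\]
The other entries of Table~\ref{values} are obtained in the same way.
\end{example}

\begin{table}[ht]
\caption{Limit $F$-signatures of $K[X]/I_3(X)$}\label{values}
\centering
\begin{tabular}{c c c c}
\hline\hline
$m$ & $n$ & $M_0M_2-M_1^2$ & $\lim_{p\to\infty}s(R)$\\
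\hline
3 & 3 & $11/20$ & $241/480$\\
3 & 4 & $247/864$ & $3899/14400$\\
4 & 4 & $302/945$ & $70859/226800$\\
\hline
\end{tabular}
\end{table}

\end{document}
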